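\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbb D}

\begin{document}
\title{Approximating the modulus of an inner function without contours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Blaschke product, discretization, harmonic measure, inner function, interpolating Blaschke product, modulus}

\begin{abstract}
We give a short proof of the theorem of Hjelle and Nicolau that moduli of interpolating Blaschke products are uniformly dense among moduli of inner functions. The proof needs no Carleson contour. It rests on rounding a measure to integer masses along concentric circles.
\end{abstract}
\maketitle

\section{Introduction}

A bounded analytic function on the unit disk $\D$ is \emph{inner} when its radial limits are unimodular almost everywhere. Write
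\[
  \rho(z,w)=\Bigl|\frac{z-w}{1-\bar w z}\Bigr|
\]
for the pseudohyperbolic distance. Each sequence $\{a_n\}\subset\D$ with $\sum_n(1-|a_n|)<\infty$ is the zero sequence of an inner function $B$, its \emph{Blaschke product}, whose modulus is
\[
  |B(z)|=\prod_n\rho(z,a_n).
\]
Throughout, sequences may have repetitions and may be finite or empty, the empty product being $1$. By a theorem of O.~Frostman, every inner function is a uniform limit of unimodular multiples of Blaschke products. See \cite{Frostman} or \cite[p.~79]{Garnett}.

A Blaschke product is \emph{interpolating} when every bounded sequence of values can be interpolated at its zeros by a bounded analytic function. L.~Carleson showed that this happens if and only if the zeros $\{a_n\}$ satisfy
\begin{equation}\label{eq:carleson}
  \sup_m\sum_{n\ne m}\log\frac1{\rho(a_m,a_n)}<\infty .
\end{equation}
See \cite{Carleson} or \cite[p.~287]{Garnett}. P.~Jones \cite{Jones} and J.~Garnett \cite{Garnett} asked whether interpolating Blaschke products suffice in Frostman's theorem. That question appears to be still open, but G.~A.~Hjelle and A.~Nicolau \cite{HN} settled the corresponding one for moduli. This note gives a simpler proof of their result.

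\begin{theorem}[Hjelle and Nicolau]\label{thm:main}
For every inner function $B$ and every $\varepsilon>0$, some interpolating Blaschke product $I$ satisfies
\[
  \bigl||B(z)|-|I(z)|\bigr|<\varepsilon,\qquad z\in\D .
\]
\end{theorem}

The argument in \cite{HN} builds a Carleson contour by a stopping time procedure and sweeps zeros of $B$ onto it with harmonic measure. The contour is cut into arcs of unit mass, and a new zero is placed on each arc subject to a moment condition. One must then bound the lengths of the arcs from below and estimate the error separately for three classes of arcs. A contour and a discretization of harmonic measure are also the tools in the later work of Nicolau and D.~Su\'arez \cite{NS}.

Here is an outline of the present proof. By the maximum principle, only the set $E=\{|B|\ge\varepsilon\}$ matters. We keep the zeros of $B$ within a large hyperbolic distance $K$ of $E$, and sweep the others onto the set of points at distance exactly $K$ from $E$. Nothing needs to be known about the shape of this set, because we do not discretize along it. Instead we push the swept measure onto closely spaced circles centered at the origin, and round it to integer masses on each circle. Two observations finish the proof.
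\begin{enumerate}
\item[(a)] The rounding changes the mass of a hyperbolic disk of radius $s\ge1$ by only $O(s)$, while the Green function decays like $e^{-2s}$. So the error on $E$ is small when $K$ is large.
\item[(b)] The resulting Blaschke product is bounded below on $E$ and has all its zeros at bounded distance from $E$. This alone implies \eqref{eq:carleson} after a small perturbation of the zeros.
\end{enumerate}

Several ingredients come from earlier work. Factoring $B$, replacing the zeros of one factor by harmonic measures, and finishing with the maximum principle are ideas of \cite{HN}. Cutting a measure into unit masses is the classical way of approximating a subharmonic function by the logarithm of the modulus of an analytic one; see \cite{LM} and, for the disk, \cite{Seip,Chyzhykov}. Observation (b) is a form of the results of R.~Mortini and Nicolau \cite[Theorem~2.2]{MN} and of D.~Marshall and A.~Stray \cite{MS} that are quoted in \cite{HN}, and we prove directly the little that we need. The simplification comes from using (a) in place of the contour. Apart from the theorems of Frostman and Carleson, only basic facts about harmonic measure and subharmonic functions are assumed.

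\section{Construction of a discrete measure}

Let $\beta$ be the hyperbolic distance, normalized so that $\rho=\tanh\beta$, and put $D(z,s)=\{w\colon\beta(z,w)<s\}$. Each $D(z,s)$ is a Euclidean disk. The Green function of $\D$ is
\[
  G(z,w)=\log\frac1{\rho(z,w)}=g\bigl(\beta(z,w)\bigr),\qquad g(s)=\log\coth s .
\]
Since $g(s)\ge2e^{-2s}$ and $-g'(s)=4e^{-2s}/(1-e^{-4s})$, we have
\begin{equation}\label{eq:g}
  |g'(s)|\le5e^{-2s}\le3g(s),\qquad s\ge1 .
\end{equation}
For a positive measure $\mu$ on $\D$, write $G\mu(z)=\int G(z,w)\,d\mu(w)$. The inequalities
\begin{equation}\label{eq:lower}
  2G(z,w)\ge1-\rho(z,w)^2\ge\tfrac14(1-|z|)(1-|w|)
\end{equation}
show that $\int(1-|w|)\,d\mu(w)<\infty$ as soon as $G\mu$ is finite at one point. In that case $\mu$ is finite on compact sets. If in addition $\mu$ is the counting measure of a sequence, then that sequence defines a Blaschke product of modulus $e^{-G\mu}$.

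The following lemma contains the main idea of the proof.

\begin{lemma}\label{lem:round}
Let $0<\eta\le\frac13$ and $K\ge2$. Let $\mu$ be a positive Borel measure on $\D$, finite on compact sets and carried by a relatively closed set $\Sigma\subset\D$. Then there is a sequence $\{\xi_j\}$ with $\beta(\xi_j,\Sigma)\le\eta$ whose counting measure $\nu$ satisfies
\[
  |G\nu(z)-G\mu(z)|\le6\eta\,G\mu(z)+\frac{100}{\eta}\,e^{-K}
\]
at every point $z$ with $\beta(z,\Sigma)\ge K$ and $G\mu(z)<\infty$.
\end{lemma}

\begin{proof}
For $k=1,2,\ldots$ let $C_k$ be the circle $\{w\colon\beta(0,w)=k\eta\}$. If $(k-1)\eta\le\beta(0,w)<k\eta$, let $p(w)$ be the point of $C_k$ with the same argument as $w$, where $\arg0=0$. Then $\beta(w,p(w))\le\eta$. Let $\sigma$ be the image of $\mu$ under $p$. It gives finite mass to each $C_k$, and its support lies in the closed set $\{w\colon\beta(w,\Sigma)\le\eta\}$.

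We round $\sigma$ on one circle at a time. Identify $C_k$ with $[0,2\pi)$ by means of the argument, and put $F(\theta)=\sigma([0,\theta])$. This function is nondecreasing and right continuous. For each integer $j$ with $1\le j<\sigma(C_k)$, place a point on $C_k$ at
\[
  \theta_j=\min\{\theta\colon F(\theta)\ge j\}.
\]
Every neighborhood of this point has positive $\sigma$-mass, so the point is within distance $\eta$ of $\Sigma$. The points obtained from all the circles form the sequence $\{\xi_j\}$.

On $C_k$ we have $\theta_j\le\theta$ exactly when $j\le F(\theta)$. Hence $0\le\sigma(X)-\nu(X)\le1$ for $X=[0,\theta]$, and by passing to the limit also for $X=[0,\theta)$, $0\le\theta\le2\pi$. Taking differences gives $|\sigma(X)-\nu(X)|\le1$ for every interval $X\subset[0,2\pi)$. An arc consists of at most two such intervals, so
\[
  |\sigma(X)-\nu(X)|\le2\qquad\text{for every arc }X\subset C_k .
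\]
A disk $D(z,s)$ meets $C_k$ in an arc, which may be empty or the whole circle, and which is empty unless $|k\eta-\beta(0,z)|<s$. For $s\ge1$ this leaves at most $2s/\eta+1\le3s/\eta$ values of $k$. Therefore
\begin{equation}\label{eq:discrepancy}
  \bigl|\sigma(D(z,s))-\nu(D(z,s))\bigr|\le\frac{6s}{\eta},\qquad z\in\D,\ s\ge1 .
\end{equation}

Now fix $z$ as in the statement. For $w\in\Sigma$, the distances $\beta(z,w)$ and $\beta(z,p(w))$ are at least $1$ and differ by at most $\eta$. By \eqref{eq:g} we have $|(\log g)'|\le3$ on $[1,\infty)$, so
\[
  |G(z,p(w))-G(z,w)|\le(e^{3\eta}-1)\,G(z,w)\le6\eta\,G(z,w).
\]
Integration against $\mu$ gives
\begin{equation}\label{eq:project}
  |G\sigma(z)-G\mu(z)|\le6\eta\,G\mu(z).
\end{equation}
In particular $G\sigma(z)$ is finite. Next, $g(t)=\int_t^\infty|g'(s)|\,ds$, so by Tonelli's theorem every positive measure $\lambda$ that is finite on compact sets satisfies
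\[
  G\lambda(z)=\int_0^\infty\lambda(D(z,s))\,|g'(s)|\,ds .
\]
Neither $\sigma$ nor $\nu$ has mass in $D(z,K-1)$. Using \eqref{eq:discrepancy}, \eqref{eq:g} and $s\le e^s$, we obtain
\[
  |G\nu(z)-G\sigma(z)|\le\frac{30}{\eta}\int_{K-1}^\infty se^{-2s}\,ds
  \le\frac{30}{\eta}\,e^{1-K}\le\frac{100}{\eta}\,e^{-K}.
\]
Together with \eqref{eq:project}, this proves the lemma.
\end{proof}

\section{Construction of an interpolating Blaschke product}

We turn to observation (b). The zeros will be moved slightly, one after another, until they are separated.

\begin{lemma}\label{lem:separate}
Let $E\subset\D$ be nonempty, and let $0<c<1$ and $R>0$. Suppose that $J$ is a Blaschke product with $|J|\ge c$ on $E$, whose zeros $a_n$ all satisfy $\beta(a_n,E)\le R$. Then for each $\delta>0$ there is an interpolating Blaschke product $I$ with $\bigl||I|-|J|\bigr|\le\delta$ on $E$.
\end{lemma}

\begin{proof}
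Let $h(s)=1-\tanh^2s$ be the derivative of $\tanh s$. Since $|h'|\le2h$,
\begin{equation}\label{eq:h}
  h(s)\le e^{2|s-s'|}\,h(s') .
\end{equation}
Put $S(z)=\sum_nh(\beta(z,a_n))$. The first inequality in \eqref{eq:lower} gives $S\le2\log(1/c)$ on $E$. By \eqref{eq:h} and the hypothesis on the zeros,
\[
  S(a_m)\le A:=2e^{2R}\log(1/c)\qquad\text{for all }m.
\]
Choose an integer $N\ge A/h(1)$. For each $m$, at most $N$ indices $n$ satisfy $\beta(a_m,a_n)\le1$.

Fix $0<t\le\frac13$ with $4t\log(1/c)\le\delta$. We choose points $b_n$ inductively so that
\[
  \beta(a_n,b_n)\le t\qquad\text{and}\qquad\beta(b_m,b_n)\ge\frac t{2N}\quad\text{for }m<n .
\]
As candidates for $b_n$, take $N+1$ points spaced $t/N$ apart on a geodesic segment of length $t$ starting at $a_n$. An earlier point $b_m$ rules out at most one candidate, and it can do so only if $\beta(a_m,a_n)\le3t\le1$. Thus at most $N$ candidates are ruled out, and we let $b_n$ be one that remains.

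The quotient $g/h$ is continuous on $[t/(2N),\infty)$ and tends to $\frac12$ at infinity, so it is bounded there by a constant $C$. By \eqref{eq:h}, for every $m$,
\[
  \sum_{n\ne m}G(b_m,b_n)\le C\sum_{n\ne m}h(\beta(b_m,b_n))\le Ce^{4t}S(a_m)\le Ce^{4t}A .
\]
By \eqref{eq:lower} the sequence $\{b_n\}$ defines a Blaschke product $I$, and by \eqref{eq:carleson} this product is interpolating.

Finally, $\bigl|\prod x_n-\prod y_n\bigr|\le\sum|x_n-y_n|$ for numbers $x_n,y_n\in[0,1]$. For $z\in E$, the mean value theorem and \eqref{eq:h} therefore give
\begin{align*}
  \bigl||I(z)|-|J(z)|\bigr|
  &\le\sum_n\bigl|\tanh\beta(z,b_n)-\tanh\beta(z,a_n)\bigr|\\
  &\le te^{2t}S(z)\le4t\log(1/c)\le\delta .\qedhere
\end{align*}
\end{proof}

\section{Proof of the approximation theorem}

By Frostman's theorem we may take $B$ to be a Blaschke product. It is then enough to find, for each $0<\varepsilon<1$, an interpolating Blaschke product $I$ with $\bigl||B|-|I|\bigr|\le2\varepsilon$ on $\D$. Put
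\[
  E=\{z\in\D\colon|B(z)|\ge\varepsilon\},
\]
which is nonempty because $B$ is inner. We first check that it suffices to arrange
\begin{equation}\label{eq:goal}
  \bigl||B(z)|-|I(z)|\bigr|\le\varepsilon,\qquad z\in E .
\end{equation}

Assume \eqref{eq:goal}. Define $v=0$ on $E$ and $v=\max(|I|-2\varepsilon,0)$ on $\D\setminus E$. At boundary points of $E$ in $\D$ we have $|B|=\varepsilon$, hence $|I|\le2\varepsilon$, so $v$ is continuous. It is subharmonic on the open set $\D\setminus E$, and the sub-mean value inequality is trivial at points of $E$. Thus $v$ is a bounded nonnegative subharmonic function on $\D$. Since $B$ is inner, for almost every $\theta$ we have $v(re^{i\theta})=0$ when $r$ is close to $1$. The means $\int_0^{2\pi}v(re^{i\theta})\,d\theta$ are nondecreasing in $r$ and tend to $0$ by bounded convergence, so $v\equiv0$. Hence both $|I|$ and $|B|$ lie in $[0,2\varepsilon]$ off $E$, which gives the required estimate on all of $\D$.

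It remains to achieve \eqref{eq:goal}. Choose first $0<\eta\le\frac13$ and then $K\ge2$ so that
\begin{equation}\label{eq:constants}
  6\eta\log\frac1\varepsilon\le\frac\varepsilon4,\qquad\frac{100}{\eta}\,e^{-K}\le\frac\varepsilon4 .
\end{equation}
Let
\[
  \Omega=\{w\in\D\colon\beta(w,E)>K\},\qquad\Sigma=\{w\in\D\colon\beta(w,E)=K\}.
\]
Then $\Omega$ is open and $\partial\Omega\subset\Sigma\cup\partial\D$. Factor $B=B_1B_2$, where $B_1$ has the zeros of $B$ that lie in $\Omega$ and $B_2$ has the rest.

For $a\in\Omega$, let $\omega_a$ be harmonic measure at $a$ for the component $U$ of $\Omega$ containing $a$. This is a probability measure on $\partial U$ such that $u(a)=\int u\,d\omega_a$ whenever $u$ is continuous on $\overline U$ and harmonic in $U$. No regularity of the bounded domain $U$ is needed for this; see \cite[Section~4.3]{Ransford}. For $z\in E$, the function
\[
  w\mapsto G(z,w)=\log\Bigl|\frac{1-\bar zw}{w-z}\Bigr|
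\]
is harmonic in a neighborhood of $\overline\Omega$ and vanishes on $\partial\D$. Therefore
\[
  G(z,a)=\int_\Sigma G(z,w)\,d\omega_a(w),\qquad z\in E,\ a\in\Omega .
\]
Let $\mu$ be the sum of the restrictions $\omega_a|_\Sigma$ over the zeros $a$ of $B_1$, counted with multiplicity. Summing the last identity, and using $|B_1|\ge|B|$, we get
\[
  G\mu(z)=\log\frac1{|B_1(z)|}\le\log\frac1\varepsilon,\qquad z\in E .
\]
In particular $\mu$ is finite on compact sets.

Every $z\in E$ has $\beta(z,\Sigma)\ge K$. So Lemma~\ref{lem:round} and \eqref{eq:constants} provide a sequence $\{\xi_j\}$, with $\beta(\xi_j,E)\le K+1$, whose counting measure $\nu$ satisfies $|G\nu-G\mu|\le\varepsilon/2$ on $E$. As $G\nu$ is finite on $E$, this sequence defines a Blaschke product $J_1$ with $|J_1|=e^{-G\nu}$. Put $J=J_1B_2$. Since $e^{-x}$ is $1$-Lipschitz for $x\ge0$,
\[
  \bigl||J|-|B|\bigr|=|B_2|\,\bigl|e^{-G\nu}-e^{-G\mu}\bigr|\le\frac\varepsilon2\qquad\text{on }E .
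\]
It follows that $|J|\ge\varepsilon/2$ on $E$. Moreover, every zero of $J$ is within distance $K+1$ of $E$. Lemma~\ref{lem:separate}, with $c=\delta=\varepsilon/2$ and $R=K+1$, now yields an interpolating Blaschke product $I$ with $\bigl||I|-|J|\bigr|\le\varepsilon/2$ on $E$. This gives \eqref{eq:goal} and proves Theorem~\ref{thm:main}. \qed

\medskip
All the constants chosen above depend on $\varepsilon$ alone. So for the zeros of $I$, the supremum in \eqref{eq:carleson} has a bound that does not depend on $B$.

\end{document}
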